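\documentclass[a4paper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumitem,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CMILS}{\textsf{CMILS}\xspace}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{A 6-Approximation and a Quasi-Polynomial Time Approximation Scheme for Non-Uniform Capacitated Multi-Item Lot-Sizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated multi-item lot-sizing (\CMILS), demands with deadlines are served by orders that have time-dependent costs and hard, time-dependent capacities. Each item has its own monotone holding cost, and the total of ordering and holding costs is to be minimized.

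The best known approximation ratios are $10$ in general (Li, SODA 2017) and $2$ for equal capacities (Levi, Lodi and Sviridenko, 2008). We give a polynomial-time $6$-approximation for the general problem. We also give a $(1+\eps)$-approximation that runs in quasi-polynomial time for every fixed $\eps>0$, with no restriction on capacities, demands or costs.

The first algorithm rounds Li's linear program by a geometric coloring. The second splits the horizon recursively. Its main step recovers the boundary conditions between two subproblems from polylogarithmically many guessed bits, by a multiplicative weights procedure.
\end{abstract}

\section{Introduction}

Lot-sizing models, which go back to Wagner and Whitin \cite{WW58}, describe a basic trade-off in production planning: ordering often is expensive, and so is keeping stock. When several items compete for a limited ordering capacity, the trade-off becomes hard to resolve. We consider the general single-level model, in which this capacity changes over time.

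\paragraph{Problem Definition}
An instance of \CMILS has periods $[T]$ and items $[N]$. An order in period $s$ costs $K_s>0$ and supplies at most $C_s>0$ units, and each period allows one order. Item $i$ needs $d_i>0$ units by period $r_i$. A unit of it ordered in period $s\le r_i$ has holding cost $h_i(s)$, where $h_i$ is non-increasing and $h_i(r_i)=0$. We choose a set $S\subseteq[T]$ of orders and amounts $x_{s,i}\ge0$ for $s\in S\cap[r_i]$, with $\sum_s x_{s,i}=d_i$ and $\sum_i x_{s,i}\le C_s$. The objective is to minimize $\sum_{s\in S}K_s+\sum_{s,i}h_i(s)x_{s,i}$. We assume that the instance is feasible and rational, and write $n$ for its encoding length and $\OPT$ for its optimum.

\paragraph{Known Results}
The single-item case is weakly NP-hard \cite{FLR80} and has an FPTAS \cite{HW01}. For several items and polynomially bounded demands, Even et al.\ \cite{ELR08} gave a dynamic program when the items can be ranked consistently by holding cost. Paul and Williamson \cite{PW20} gave an FPTAS for Monge costs. With general holding costs, Levi et al.\ \cite{LLS08} proved strong NP-hardness and gave a $2$-approximation, both for equal capacities. For arbitrary capacities, Li \cite{Li17} extended the knapsack covering inequalities of Carr et al.\ \cite{CFL00} and obtained a $10$-approximation. To our knowledge neither ratio has been improved, even in quasi-polynomial time.

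\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:six}
\CMILS has a polynomial-time $6$-approximation algorithm. The relaxation of \cite{Li17} has integrality gap at most $6$.
\end{theorem}

\begin{theorem}\label{thm:qptas}
For every $\eps\in(0,1]$, \CMILS has a deterministic $(1+\eps)$-approximation algorithm with running time $2^{\poly(\log n,1/\eps)}$.
\end{theorem}

Hence \CMILS is not APX-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\poly\log n})$. We do not obtain a polynomial-time approximation scheme, and its existence remains open.

For Theorem~\ref{thm:six} we keep Li's inequalities and his reduction to capacity requirements on intervals. We replace his laminar decomposition and iterative rounding by the coloring of Asinowski et al.\ \cite{ACC13} for bottomless rectangles. The passage from capacities to capacity thresholds is in the spirit of \cite{CGK10}.

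Theorem~\ref{thm:qptas} follows the divide-and-guess approach to unsplittable flow and its covering version \cite{BCES06,HMW14}. As in \cite{HMW14}, we pay for imprecise guesses by buying a few objects that the optimum does not use. Two difficulties arise.

First, capacities are hard, so the capacity that can be added cheaply may be tiny compared with the inventory that crosses a cut. We therefore cannot round the inventory profile. However, at any fixed prices, the best plan for the unknown optimal orders is close to the best plan for the orders already guessed. We run multiplicative weights \cite{PST95}, compute the large known part of each response exactly, and guess a sparse sample \cite{LY94} of the small unknown part. Treating a known part exactly, so that it does not count towards the width, is an idea from composite and optimistic mirror descent \cite{DSST10,RS13}.

Second, capacities may span polynomially many scales, which would make the recursion too deep. We show that an interval between two large unused orders can be solved separately and then pasted in. An averaging argument in the style of Baker \cite{Bak94} chooses the interval.

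\section{Preliminaries}

\paragraph{Notations}
Intervals of periods are sets of integers. We write $C(S)=\sum_{s\in S}C_s$, and likewise for other vectors. We add a period $0$ with unlimited free capacity and a very large holding cost $h_i(0)$, fixed in Section~\ref{sec:qptas}. Section~\ref{sec:six} does not use it.

The items \emph{of} an interval $I=(p,q]$ are those with $r_i\in I$. A \emph{plan} on $I$ gives each of them amounts $x_{s,i}\ge0$, for $0\le s\le r_i$, that sum to $d_i$. Its restriction to the items of $J\subseteq I$ is $x|_J$. With $u_i(a)=\sum_{s\le a}x_{s,i}$, its holding cost is
\begin{equation}\label{eq:h}
h(x)=\sum_i\sum_{a=0}^{r_i-1}\big(h_i(a)-h_i(a+1)\big)u_i(a).
\end{equation}
For $a\le c<b$ define
\[
\phi_{a,c,b}(S,x)=C(S\cap(c,b])-\sum_{i:\,c<r_i\le b}\big(d_i-u_i(a)\big),
\]
and let $\phi_{a,c,b}=0$ if $c\ge b$. These functions are non-decreasing in $S$ and in $u$.

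\paragraph{Solutions and Covers}
Let $S\subseteq I=(p,q]$ and let $x$ be a plan on $I$. The pair $(S,x)$ is a \emph{solution on $I$} if the \emph{unused capacity} $z_s=C_s\mathbf 1[s\in S]-\sum_i x_{s,i}$ is non-negative for all $s\in I$. The amounts $x_{s,i}$ with $s\le p$ are called \emph{exports} and have no capacity constraint. So every $S$ has a solution, and solutions restrict to solutions on subintervals. Let $H_I(S)$ be the least holding cost of a solution on $I$ with order set $S\cap I$.

The pair is a \emph{cover} if $\phi_{a,a,b}(S,x)\ge0$ for all $(a,b]\subseteq I$. A solution has $\phi_{a,a,b}\ge z((a,b])$, so it is a cover. The following converse is essentially \cite[Lemma 3.1]{Li17}.

\begin{lemma}\label{lem:hall}
For every cover $(S,x)$ there is a solution $(S,x')$ with the same exports and $h(x')\le h(x)$.
\end{lemma}

\paragraph{Forms}
An interval interacts with the rest of the horizon through its \emph{forms}. The \emph{suffix forms} of $(p,q]$ are the $\phi_{a,a,q}$ with $p<a<q$. The \emph{boundary forms} are the $\phi_{a,c,b}$ with $0\le a\le p\le c<b\le q$. On a solution, a suffix form equals $z((a,q])$. A boundary form is a constant plus a sum of open capacities and exports, each with coefficient $1$.

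\paragraph{Changing the Set of Orders}
Two lemmas bound the effect of changing the orders.

\begin{lemma}[\bf Exchange]\label{lem:exchange}
Let $(S,x)$ and $(S',x')$ be solutions on $I$. There are solutions $(S',\tilde x)$ and $(S,\tilde x')$ with $\tilde x+\tilde x'=x+x'$ such that, in passing from $(S,x)$ to $(S',\tilde x)$,
\begin{enumerate}[label=(\alph*),nosep]
\item increases of exports and decreases of unused capacities total at most $C(S\setminus S')$;
\item decreases of exports and increases of unused capacities total at most $C(S'\setminus S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\bf Replacement]\label{lem:replace}
Let $(O,x)$ be a solution on $I$, let $J=(p',q']\subseteq I$, and let $X\subseteq J$. Put $Z=\{p',q'+1\}\cap I$. Suppose that each $s\in Z$ satisfies $s\notin O$ and $C_s\ge C((O\cap J)\setminus X)$. Then there is a solution $((O\setminus J)\cup X\cup Z,x')$ on $I$ with
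\[
h(x')\le h(x)+H_J(X)-H_J(O),
\]
in which no form of $I$ has decreased by more than $C(X\triangle(O\cap J))$.
\end{lemma}

\paragraph{Organization}
Section~\ref{sec:six} proves Theorem~\ref{thm:six}. Section~\ref{sec:qptas} proves Theorem~\ref{thm:qptas} from a splitting theorem, which is established in Section~\ref{sec:split}. The three lemmas above are proved in Appendix~\ref{sec:omitted}.

\section{A 6-Approximation Algorithm via Coloring}\label{sec:six}

The LP minimizes $\sum_sK_sy_s+h(x)$ over $y\in[0,1]^T$ and plans $x$ that avoid period $0$. It has the following special case of Li's inequalities. For every interval $(a,b]$, every $S_1\subseteq(a,b]$, and every set $E$ of items of $(a,b]$ with $R:=d(E)-C(S_1)>0$,
\begin{equation}\label{eq:kc}
\sum_{s\in(a,b]\setminus S_1}\min\{C_s,R\}\,y_s+\sum_{i\in E}u_i(a)\ge R.
\end{equation}
An integral solution satisfies \eqref{eq:kc}: either one order contributes $R$, or the truncation has no effect.

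Given $(x,y)$, let $S^+=\{s:y_s\ge1/6\}$ and $S^-=\{s:0<y_s<1/6\}$.

\begin{lemma}\label{lem:color}
For every integer $k\ge1$ we can find, in time polynomial in $k$ and the input, a set $S'\subseteq S^-$ with $K(S')\le\sum_{s\in S^-}(6y_s+1/k)K_s$ such that $|S'\cap Q|\ge\lfloor2y(Q)\rfloor$ for every set of the type $Q=\{s\in S^-\cap(a,b]:C_s\ge w\}$.
\end{lemma}

\begin{proof}
Represent each $s\in S^-$ by $\lceil6ky_s\rceil\le k$ consecutive points on a line, in time order. Insert the points by non-increasing capacity. Following \cite{ACC13}, we maintain a partial $k$-coloring of the inserted points with two invariants: any $3k-2$ consecutive points contain every color, and any $k$ consecutive points contain no color twice.

An insertion preserves the second invariant. Suppose that some $3k-2$ consecutive points now miss a color. The middle $k$ of them contain each other color at most once, so one is uncolored, and we give it the missing color. The $k-1$ points on either side of it lack that color, so the second invariant persists. We repeat until the first invariant holds.

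When exactly the points of capacity at least $w$ have been inserted, those of $Q$ are consecutive and number at least $6ky(Q)$. Each color thus appears on at least $\lfloor2y(Q)\rfloor$ of them. By the second invariant these belong to different orders. Let $S'$ be the set of orders of the cheapest color.
\end{proof}

Let $S=S^+\cup S'$, and define a plan $x'$ by $u'_i(a)=\min\{d_i,2u_i(a)\}$. By \eqref{eq:h}, $h(x')\le2h(x)$.

\begin{lemma}\label{lem:round}
Suppose \eqref{eq:kc} holds for each $(a,b]$ with $S_1=S^+\cap(a,b]$ and $E=\{i:r_i\in(a,b],\ 2u_i(a)<d_i\}$, whenever $R>0$. Then $(S,x')$ is a cover on $(0,T]$.
\end{lemma}

\begin{proof}
Fix $(a,b]$, and put $U=\sum_{i\in E}u_i(a)$ and $R'=R-2U$. We need $C(S'\cap(a,b])\ge R'$, so assume $R'>0$. Let $Y(w)=y(\{s\in S^-\cap(a,b]:C_s\ge w\})$. If $Y(R')\ge1/2$, Lemma~\ref{lem:color} gives an order of capacity at least $R'$ in $S'\cap(a,b]$.

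Otherwise $\int_{R'}^RY\le U$. Since \eqref{eq:kc} says that $\int_0^RY\ge R-U$, we get $\int_0^{R'}Y\ge R'$. Hence
\[
C(S'\cap(a,b])\ge\int_0^{R'}\lfloor2Y(w)\rfloor\,dw\ge\int_0^{R'}(2Y(w)-1)\,dw\ge R'.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:hall} we obtain a feasible solution of cost at most
\[
K(S^+)+\sum_{s\in S^-}(6y_s+1/k)K_s+2h(x).
\]
Letting $k\to\infty$ shows that the integrality gap is at most $6$.

For the algorithm, guess the most expensive order $s^*$ of an optimum. Require $y_{s^*}=1$, and $y_s=0$ whenever $K_s>K_{s^*}$. With $k=T$, the terms $K_s/k$ total at most $K_{s^*}$. Since $s^*$ costs only $K_{s^*}$ out of its allowance $6K_{s^*}$, the total is at most $6\sum_sK_sy_s+2h(x)$.

As in \cite{CFL00,LLS08,Li17}, we run the ellipsoid method with a bound on the objective and test only the $O(T^2)$ inequalities of Lemma~\ref{lem:round}. For every bound that is at least $\OPT$, it finds a point that passes the test. Since $\OPT$ is a multiple of a known rational of polynomial length, binary search finds a successful bound that is at most $\OPT$. This proves Theorem~\ref{thm:six}.

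\section{The Approximation Scheme}\label{sec:qptas}

Compute $\Gamma_0\in[\OPT,6\,\OPT]$ by Theorem~\ref{thm:six}, and scale all costs so that $\Gamma_0=6T/\eps$. Only orders in $A_0=\{s:K_s\le\Gamma_0\}$ are needed. Round their costs up to integers, which adds at most $T\le\eps\,\OPT$ to the optimum. Set $h_i(0)=h_i(1)+5D\Gamma_0$, where $D$ is a common denominator of all demands and capacities.

The \emph{density} of an order $s$ is $C_s/K_s$. Let $\Lambda=T\lceil6T/\eps\rceil\ge K(A_0)$. An order of density at least $\theta$ has capacity at least $\theta$. A subset of $A_0$ with densities at most $\theta$ has total capacity at most $\Lambda\theta$. The other parameters are
\[
j_0=\lfloor\log_2T\rfloor+1,\quad m=\lceil100j_0/\eps\rceil,\quad L=\lceil3m^2\log_2\Lambda\rceil,\quad \delta=2L^{-3},\quad \eta=L^{-9},\quad \lambda_t=60\eta t.
\]
Note that $L\ge30000$ and $L=\poly(\log n,1/\eps)$.

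\subsection{Subproblems and the Algorithm}

A \emph{subproblem} $\calP=(I,B,A,\calH,\tau)$ consists of
\begin{itemize}[nosep]
\item an interval $I$, possibly empty;
\item disjoint sets $B,A\subseteq I\cap A_0$ of \emph{open} and \emph{undecided} orders;
\item a family $\calH$ of disjoint subintervals of $I$, called \emph{holes}, that contain no undecided order;
\item a \emph{target} $\tau_\phi$ for each form $\phi$ of $I$.
\end{itemize}
An \emph{answer} to $\calP$ is a cover $(S,x)$ on $I$ with $B\subseteq S\subseteq B\cup A$ and $\phi(S,x)\ge\tau_\phi$ for all forms. Its \emph{cost} is
\[
K(S\setminus B)+h(x)-\off(I),\qquad\text{where }\ \off(J)=\sum_{Q\in\calH,\,Q\subseteq J}H_Q(B).
\]
The offset removes unavoidable holding cost in finished regions, so that errors are not charged to it repeatedly.

An interval is \emph{aligned} if it contains every hole that it meets. Restricting a solution to disjoint subintervals shows that, for aligned $J'\subseteq J$ and $B\cap J\subseteq X\cap J\subseteq B\cup A$,
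\begin{equation}\label{eq:super}
0\le H_{J'}(X)-\off(J')\le H_J(X)-\off(J).
\end{equation}
In particular, an answer costs at least $K(S\setminus B)$. A \emph{restriction} of $\calP$ to an aligned interval keeps the open orders, undecided orders and holes inside it, and has new targets.

We compare the algorithm with solutions that exceed their targets slightly. The \emph{mass} of $(O,x)$ is $V=C(O\setminus B)$. A \emph{$t$-witness} is an answer $(O,x)$ that is a solution and has $\phi(O,x)\ge\tau_\phi+\lambda_tV$ for all forms. The orders of $A\setminus O$ are \emph{spare}. We always have $t\le L^2$, so $\lambda_t\le L^{-6}/2$. The \emph{trivial targets} $-d([N])-C([T])$ are therefore met with the required margin by every solution.

The \emph{merge} of two covers on overlapping or adjacent intervals takes the union of the order sets. For an item common to both, it takes the pointwise maximum of the two functions $u_i$. By \eqref{eq:h}, its holding cost is at most the sum of the two holding costs.

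\begin{theorem}[\bf Splitting]\label{thm:split}
Let $\calP$ be a subproblem on $I=(p,q]$, and let $[p',q']\subseteq I$ be a non-empty interval that meets no hole. Put $I_1=(p,q']$, $I_2=(p',q]$ and $M=I_1\cap I_2$. In time $2^{\poly(L,\log n)}$ we can list pairs $(\calP_1,\calP_2)$ of restrictions of $\calP$ to $I_1$ and $I_2$, with the following property.

Let $1\le t\le L^2$, and let $(O,x)$ be a $t$-witness of cost $\alpha$ and mass $V>0$ such that
\begin{equation}\label{eq:split}
z([p',q'])\ge\lambda_tV,\qquad K((O\setminus B)\cap M)+h(x|_M)\le\delta\alpha,\qquad C((O\setminus B)\cap M)\le\delta V.
\end{equation}
Then for some listed pair,
\begin{enumerate}[label=(\alph*),nosep]
\item the merge of any answers to $\calP_1$ and $\calP_2$ is an answer to $\calP$, of cost at most the sum of their costs;
\item $\calP_1$ and $\calP_2$ have $(t-1)$-witnesses with order sets $O\cap I_1$ and $O\cap I_2$, of total cost at most $(1+2\delta)\alpha$.
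\end{enumerate}
\end{theorem}

A \emph{box} is a set $\{s\in A\cap J:C_s/K_s>\theta,\ K_s>\beta\}$, for an interval $J$ and reals $\theta,\beta$. There are $O(T^4)$ boxes, including all singletons of $A$. A set is \emph{simple} if it is a union of at most $L^7$ boxes.

The procedure $\mathsf{Solve}(\calP,t)$ performs Stop and, if $t\ge1$, also the other three operations below in all possible ways. Recursive calls have parameter $t-1$.
\begin{description}
\item[Stop.] By linear programming, find a cheapest solution with order set $B$ that meets the targets.
\item[Decide.] Choose simple sets $F,F'$. Add $F$ to $B$, delete $F\cup F'$ from $A$, and recurse. We say that $F$ is \emph{opened}.
\item[Split.] Choose $[p',q']$ and a pair listed by Theorem~\ref{thm:split}. Solve both subproblems and merge the answers.
\item[Excise.] Choose aligned intervals $Q\subseteq J\subseteq J^+\subseteq I$ such that the set $Z$ of periods of $I\setminus J$ adjacent to $J$ lies in $A$. Solve the restriction to $J^+$ with trivial targets, obtaining an order set $S$. Put $B'=B\cup(S\cap J)\cup Z$ and $A'=A\setminus(B'\cup Q)$. Form $\calH'$ by deleting the holes inside $Q$ and adding $Q$. Solve $(I,B',A',\calH',\tau)$.
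\end{description}
Among the results that are answers to $\calP$, the procedure returns a cheapest one. Let $\val_t(\calP)$ be its cost, or $\infty$ if there is none.

We use Decide only with $O\cap F'\subseteq F$. Then a witness $(O,x)$ becomes a witness $(O\cup F,x)$, its mass does not grow, and no form decreases. The amount $K(F)$ paid now, plus the new witness cost, equals the old witness cost plus $K(F\setminus O)$. The orders in $F\setminus O$ are entirely unused.

\subsection{Analysis}

\begin{lemma}\label{lem:main}
Let $0\le j\le j_0$ and $5Lj\le t\le L^2$. Suppose $\calP$ has $|A|<2^j$, at most $j_0-j$ holes, and a $t$-witness of cost $\alpha$. Then $\val_t(\calP)\le(1+6/m)^j\alpha$.
\end{lemma}

We use induction on $j$. If the witness has mass $0$, as it does for $j=0$, then Stop suffices. So fix $j\ge1$, assume the lemma for $j-1$, and put $\kappa=(1+6/m)^{j-1}\le2$. Call an interval \emph{small} if it has fewer than $2^{j-1}$ undecided orders. We first treat the case in which $L$ density scales are enough to make all pieces small.

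\begin{lemma}\label{lem:descent}
Let $5L(j-1)+4L+4\le t\le L^2$. Let $\calP$ have at most $j_0-j$ holes and a $t$-witness $(O,x)$ of cost $\alpha'\le\alpha$. Put $\beta=\alpha/L^6$. Suppose that for some $s_0\in I\setminus A$ and $\theta>0$:
\begin{enumerate}[label=(\roman*),nosep]
\item every undecided order costs at most $\beta$, and both sides of $s_0$ in $I$ are small;
\item every order in $O\setminus B$ has density at most $2^L\theta/\Lambda$;
\item there is a set $Z^*$ of spare orders of density at least $\theta$, at most one on each side of $s_0$, such that the maximal interval of $I\setminus Z^*$ containing $s_0$ is small.
\end{enumerate}
Then $\val_t(\calP)\le\kappa(\alpha'+\alpha/m)$.
\end{lemma}

\begin{proof}
We keep a \emph{central} subproblem that contains $s_0$, and split small pieces off its ends. If its witness ever has mass $0$, we use Stop. Its set $O\setminus B$ only shrinks, so $K(O\setminus B)\le\alpha$ throughout.

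We perform $L$ rounds. At the start of a round, all densities in $O\setminus B$ are at most some $\rho$, so the mass is $V\le\rho\alpha$. Initially $\rho=2^L\theta/\Lambda$. Call an undecided order \emph{dense} if it is not in $Z^*$ and has density above $\rho/2$. Scan the dense spare orders leftwards from $s_0$, and cut them greedily into groups of cost in $[\beta,2\beta)$.

If fewer than $2L^3$ groups are completed, open all dense orders left of $s_0$. Otherwise take the first $2L^3$ groups, and open all dense orders from their leftmost member up to $s_0$. In both cases the spare orders opened cost at most $4L^3\beta$.

In the second case we also split. The groups span disjoint intervals $[p',q']$, each with unused capacity at least
\[
\beta\rho/2\ge L^{-6}V/2\ge\lambda_tV.
\]
Their endpoints were undecided, so each hole meets at most one of them. Thus at least $L^3$ of them meet no hole. By averaging, one of these has its share of the witness cost and its share of the mass summing to at most $2/L^3=\delta$. It satisfies \eqref{eq:split}, and we split there. The left part is small, and the right part becomes the central subproblem.

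We then do the same to the right of $s_0$. The central subproblem is left with no dense order, so we may halve $\rho$.

After $L$ rounds, $\rho=\theta/\Lambda$ and so $V\le\theta$. For each $s\in Z^*$ still in the central interval, open $s$ and split at $[s,s]$. Condition \eqref{eq:split} holds because $z_s=C_s\ge\theta$ and $M=\emptyset$. By (i) and (iii), all pieces are now small.

Each branch has used at most $4L+4$ operations, and there were at most $2L+2$ splits. The spare orders opened cost at most $(8L^4+2)\beta\le9\alpha/L^2$. Therefore the amounts paid and the costs of the final witnesses total at most
\[
(1+2\delta)^{2L+2}(\alpha'+9\alpha/L^2)\le\alpha'+\alpha/m.
\]
The induction hypothesis, applied to the small pieces, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $(O,x)$ be the witness, with positive mass. Put $\beta=\alpha/L^6$, and let $s_0$ be a median of $A$. Fewer than $L^6$ orders of $O\setminus B$ cost more than $\beta$. So one Decide operation settles $s_0$ and all undecided orders of cost above $\beta$, in agreement with $O$. Condition (i) of Lemma~\ref{lem:descent} now holds. If $I$ has become small, we apply induction. Otherwise let $V$ be the current mass.

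For $\rho\ge0$, let $J(\rho)$ be the maximal subinterval of $I$ that contains $s_0$ and no spare order of density above $\rho$. Let $\theta$ be the least value for which $J(\theta)$ is not small. If $\theta=0$, then $A\cap J(0)\subseteq O$. Opening this set makes $I$ small, and we apply induction.

So let $\theta>0$. Let $Z^*$ contain, on each side of $s_0$, the nearest spare order of density at least $\theta$, if there is one. By minimality of $\theta$, condition (iii) holds. If $V\le2^L\theta/\Lambda$, then (ii) holds too, and Lemma~\ref{lem:descent} finishes the proof. Assume from now on that $V>2^L\theta/\Lambda$.

\smallskip\noindent\emph{Choosing the intervals.}
For $0\le k\le m^2$, let $\theta_k=\theta\Lambda^k$ and $J_k=J(\theta_k)$. These intervals are nested. They are aligned, because their neighbors in $I$ are undecided. With one Decide operation we open, for every $k$, the undecided orders of $J_k$ with density above $\theta_k$. All of these belong to $O$.

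Let $\calP$, $B$ and $A$ now refer to the resulting subproblem, and let $\alpha'$ be the cost of the witness in it. We have paid $\alpha-\alpha'$, so it suffices to prove
\begin{equation}\label{eq:goal}
\val_{t-2}(\calP)\le\kappa(\alpha'+6\alpha/m).
\end{equation}
For every $k$ we have
\begin{equation}\label{eq:tiny}
C(A\cap J_k)\le\Lambda\theta_k\le\Lambda^{m^2+2}2^{-L}V\le2^{-L/2}V\le\eta V.
\end{equation}

Define $g_k(X)=K((X\setminus B)\cap J_k)+H_{J_k}(X)-\off(J_k)$. By \eqref{eq:super}, this is non-negative and non-decreasing in $k$, and $g_{m^2}(O)\le\alpha'$. Hence some $e\in\{m,2m,\dots,m^2\}$ satisfies
\begin{equation}\label{eq:ringO}
g_e(O)-g_{e-m}(O)\le\alpha/m.
\end{equation}
Take $J^+=J_e$. The restriction to $J^+$ with trivial targets has a $(t-3)$-witness with order set $O\cap J^+$ and cost $g_e(O)$, and it satisfies (i)--(iii). By Lemmas~\ref{lem:descent} and~\ref{lem:hall}, the set $S$ returned for it satisfies
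\begin{equation}\label{eq:inner}
g_e(S)\le\kappa\big(g_e(O)+\alpha/m\big)\le3\alpha.
\end{equation}
Averaging again gives $k\in(e-m,e]$ with
\begin{equation}\label{eq:ringS}
g_k(S)-g_{k-1}(S)\le3\alpha/m.
\end{equation}
Apply Excise with $J=J_k$ and $Q=J_{k-1}$, and call its second subproblem $\calP'$. It has at most one more hole than $\calP$. Since $Q\supseteq J(\theta)$, it has fewer than $2^{j-1}$ undecided orders.

\smallskip\noindent\emph{A witness for $\calP'$.}
Let $X=(S\cup(O\setminus Q))\cap J$. The set $(O\cap J)\setminus X$ lies in $A\cap Q$, so its capacity is at most $\Lambda\theta_{k-1}=\theta_k$. The orders of $Z$ are spare and have density above $\theta_k$. Lemma~\ref{lem:replace} therefore gives a solution $(O',x')$ with $O'=B'\cup(O\setminus Q)$.

Its mass in $\calP'$ is at most $V$. The old witness exceeded every target by at least $\lambda_tV$, and by \eqref{eq:tiny} no form has lost more than $\eta V$. So $(O',x')$ is a $(t-3)$-witness for $\calP'$.

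\smallskip\noindent\emph{Cost.}
Since $H_J(X)\le H_J(S)$, the cost of $(O',x')$ measured in $\calP$ is at most
\[
\alpha'-K((O\setminus B)\cap Q)+K((S\setminus B)\cap J)+2\beta+H_J(S)-H_J(O).
\]
By \eqref{eq:super}, this is at most $c:=\alpha'+g_k(S)-g_{k-1}(O)+2\beta$. The cost of any answer to $\calP'$, when measured in $\calP$, is larger by
\[
\Delta=K(B'\setminus B)+H_Q(S)-\off(Q)\ge g_{k-1}(S).
\]
By induction,
\begin{align*}
\val_{t-2}(\calP)&\le\Delta+\kappa(c-\Delta)\le\kappa c-(\kappa-1)g_{k-1}(S)\\
&=\kappa\big(\alpha'-g_{k-1}(O)+g_k(S)-g_{k-1}(S)+2\beta\big)+g_{k-1}(S).
\end{align*}
Bound the last term by $g_e(S)$ and use \eqref{eq:inner}. Then \eqref{eq:ringO}, \eqref{eq:ringS} and $2\beta\le\alpha/m$ give \eqref{eq:goal}.
\end{proof}

We can now prove Theorem~\ref{thm:qptas}. Run $\mathsf{Solve}$ with $I=(0,T]$, $B=\emptyset$, $A=A_0$, no holes, trivial targets and $t=5Lj_0\le L^2$. Since $(1+6/m)^{j_0}\le1+\eps$, Lemmas~\ref{lem:main} and~\ref{lem:hall} give a set $S$ with
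\[
K(S)+H_I(S)\le(1+\eps)^2\OPT\le4\Gamma_0.
\]
An optimal vertex of the transportation problem for $S$ is $1/D$-integral. It cannot use period $0$, as that would cost at least $5\Gamma_0$. So it is feasible for the original instance. Replacing $\eps$ by $\eps/3$ gives the stated ratio.

The recursion has depth at most $L^2$ and branching $2^{\poly(L,\log n)}$. Each target is produced by a chain of $\poly(L,\log n)$ linear programs, each of which multiplies encoding lengths by at most $\poly(n,L)$. Thus the lengths of all numbers, and the running time, are $2^{\poly(\log n,1/\eps)}$.

\section{Splitting a Subproblem via Multiplicative Weights}\label{sec:split}

This section proves Theorem~\ref{thm:split}. We describe a procedure that makes guesses, and the list consists of its outputs over all guesses. Fix a witness as in the theorem.

\paragraph{Rows}
Merging two covers satisfies $\phi_{a,a,b}\ge0$ whenever $(a,b]$ lies in $I_1$ or in $I_2$. The remaining requirements form a set $E$ of $O(T^3)$ \emph{rows}. They are the forms of $I$ with their targets, and the \emph{spanning} functions $\phi_{a,a,b}$, for $p\le a<p'$ and $q'<b\le q$, with target $0$. Write $\tau\in\mathbb R^E$ for all these targets.

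Each row is the sum of at most one form of $I_1$ and at most one form of $I_2$:
\begin{itemize}[nosep]
\item a boundary form $\phi_{a,c,b}$ equals $\phi_{a,c,\min\{b,q'\}}+\phi_{a,\max\{c,q'\},b}$;
\item a suffix form $\phi_{a,a,q}$ with $a\ge p'$ is a form of $I_2$;
\item every other row is $\phi_{a,a,b}=\phi_{a,a,q'}+\phi_{a,q',b}$ with $a<p'$.
\end{itemize}
For a set $S$, let $\Pi(S)$ be the polytope of pairs $y=(x^1,x^2)$ such that $(S\cap I_i,x^i)$ is a solution on $I_i$ for $i=1,2$. Put $h(y)=h(x^1)+h(x^2)$. Let $v(S,y)$ list the values of the forms of both parts, and let $\Sigma$ be the $0/1$ matrix that adds them up to rows. Each row of $\Sigma$ has at most two ones.

Guess powers of two $W\in[V,2V)$ and $\Gamma\in[\alpha,2\alpha)$. There are $\poly(n,L)$ choices, since $\alpha\ge K(O\setminus B)\ge1$. With $V_i=C((O\setminus B)\cap I_i)$, guess integer multiples $\mu_1,\mu_2$ of $\eta W$ such that
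\[
\eta W\le\mu_i-\lambda_{t-1}V_i<2\eta W.
\]
Define $\sigma=\tau+\mu_1+\mu_2+10\eta W$, where scalars are added to every coordinate. As $\delta t\le1/2$,
\[
\mu_1+\mu_2+10\eta W\le\big((1+\delta)\lambda_{t-1}+28\eta\big)V\le\lambda_tV.
\]
The witness exceeds the target of every row by at least $\lambda_tV$. For spanning rows this follows from the first part of \eqref{eq:split}. So $\bar y=(x|_{I_1},x|_{I_2})\in\Pi(O)$ satisfies
\begin{equation}\label{eq:bar}
\Sigma v(O,\bar y)\ge\sigma.
\end{equation}

\paragraph{Sketching a Best Response}
We can optimize over $\Pi(B)$, but we do not know $\Pi(O)$. The next lemma shows that a short guess bridges the two.

\begin{lemma}\label{lem:sketch}
We can compute a set $\mathcal D$ of $2^{\poly(L,\log n)}$ vectors, each of maximum norm at most $2W$, with the following property. Let $\pi\in\mathbb R^E$, and let $y$ minimize $h(\cdot)-\pi^\top\Sigma v(B,\cdot)$ over $\Pi(B)$. Then some minimizer $y^*$ of $h(\cdot)-\pi^\top\Sigma v(O,\cdot)$ over $\Pi(O)$ and some $\xi\in\mathcal D$ satisfy
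\[
\|v(O,y^*)-v(B,y)-\xi\|_\infty\le\eta W.
\]
\end{lemma}

\begin{proof}
The two objectives are affine, differ by a constant, and separate over the two parts. On each part, apply Lemma~\ref{lem:exchange} to $y$ and any minimizer for $O$. The two new plans have the same sum as the old ones, so both are again minimizers. Let $y^*$ be the one for $O$.

On each part, the open capacities, unused capacities and exports change by at most $2W$ in total absolute value. The vector of forms is an affine function of these $O(n^2)$ quantities, with known $0/1$ columns. Its change is therefore the expectation of a random vector that is either $0$ or $\pm2W$ times a column. There are $O(T^3)$ coordinates. By Hoeffding's inequality and a union bound, some average of $O(\eta^{-2}\log n)$ samples is within $\eta W$ of the expectation in all of them. Let $\mathcal D$ consist of all pairs of such averages.
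\end{proof}

\paragraph{The Iteration}
We use a piecewise linear exponential, so that each step is a linear program. Let $G=4W$ and $\pi_0=\eta\Gamma/(G|E|)$. Choose an integer $\ell=O(\eta^{-1}\log(n/\eta))$ such that $R=(\ell+1)/\eta$ satisfies
\begin{equation}\label{eq:ell}
(1+\eta)^\ell>3R|E|/\eta.
\end{equation}
Let $f$ be the convex function that vanishes on the negative reals, has slope $\pi_0(1+\eta)^i$ between $iG$ and $(i+1)G$ for $0\le i<\ell$, and has slope $\pi_0(1+\eta)^\ell$ beyond $\ell G$. Comparing consecutive slopes shows that, for any subgradient $\gamma$ of $f$ at $a$,
\begin{equation}\label{eq:smooth}
f(b)\le f(a)+\gamma(b-a)+G(\eta\gamma+\pi_0)\qquad\text{whenever }|b-a|\le G.
\end{equation}
Put $\Phi(w)=\sum_{e\in E}f(w_e)$. Starting from $w=0$, perform the following round $R$ times.
\begin{enumerate}[nosep]
\item Compute $y\in\Pi(B)$ minimizing $h(y)+\Phi\big(w+\sigma-6\eta W-\Sigma v(B,y)\big)$.
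\item Guess $\xi\in\mathcal D$, and put $\hat v=v(B,y)+\xi$.
\item Replace $w$ by $w'=w+\sigma-6\eta W-\Sigma\hat v$.
\end{enumerate}
Let $\hat v_{\rm av}$ be the average of the $R$ vectors $\hat v$. The targets of $\calP_i$ are the coordinates of $\hat v_{\rm av}$ that belong to $I_i$, each decreased by $\mu_i$. In all there are $2^{\poly(L,\log n)}$ sequences of guesses.

\paragraph{Analysis}
Consider one round, and let $\tilde w$ be the argument of $\Phi$ at the minimizer $y$. By the optimality conditions, $\Phi$ has a subgradient $\pi\ge0$ at $\tilde w$ such that $y$ minimizes $h(\cdot)-\pi^\top\Sigma v(B,\cdot)$ over $\Pi(B)$. We follow the guess $\xi$ supplied by Lemma~\ref{lem:sketch}, with its minimizer $y^*$. By \eqref{eq:bar} and the optimality of $y^*$,
\[
\pi^\top\big(\sigma-\Sigma v(O,y^*)\big)\le h(\bar y)-h(y^*).
\]
Convexity gives $\Phi(\tilde w)-\Phi(w)\le\pi^\top(\tilde w-w)$, however large this step is. The remaining step $w'-\tilde w=-\Sigma\xi$ has maximum norm at most $G$, so \eqref{eq:smooth} applies to it. Moreover, $w'-w\le\sigma-\Sigma v(O,y^*)-4\eta W$. Together these give
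\begin{equation}\label{eq:step}
\Phi(w')-\Phi(w)\le\pi^\top(w'-w)+4\eta W\|\pi\|_1+\eta\Gamma\le h(\bar y)-h(y^*)+\eta\Gamma.
\end{equation}
Let $y^*_{\rm av}\in\Pi(O)$ be the average of the $R$ points $y^*$. Summing \eqref{eq:step}, the final $w$ satisfies
\begin{equation}\label{eq:sum}
0\le\Phi(w)\le R\big(h(\bar y)-h(y^*_{\rm av})+\eta\Gamma\big).
\end{equation}

To prove (b), take the two parts of $y^*_{\rm av}$. Since $v(O,y^*_{\rm av})\ge\hat v_{\rm av}-\eta W$, part $i$ exceeds its targets by at least $\mu_i-\eta W\ge\lambda_{t-1}V_i$. Every hole lies in exactly one of $I_1,I_2$, so by \eqref{eq:split} the two parts of $\bar y$ cost at most $(1+\delta)\alpha$ in total. By \eqref{eq:sum}, those of $y^*_{\rm av}$ cost at most $\eta\Gamma\le\delta\alpha$ more.

To prove (a), note that $h(y^*_{\rm av})\ge\off(I)$ and $h(\bar y)-\off(I)\le(1+\delta)\alpha$. Hence $\Phi(w)\le3R\Gamma$. A coordinate $w_e\ge(\ell+1)G$ would give
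\[
f(w_e)\ge G\pi_0(1+\eta)^\ell>3R\Gamma
\]
by \eqref{eq:ell}. So $w/R\le\eta G=4\eta W$ in every coordinate. Since $w/R=\sigma-6\eta W-\Sigma\hat v_{\rm av}$, we get
\[
\Sigma\hat v_{\rm av}\ge\sigma-10\eta W=\tau+\mu_1+\mu_2.
\]
Thus the targets of the two parts add up to at least $\tau$ in every row. Merging does not decrease any form of either part, so the merge satisfies all rows. Its cost is at most the sum of the two costs, because $\off(I)=\off(I_1)+\off(I_2)$. This proves Theorem~\ref{thm:split}.

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:hall}}
\begin{proof}
Keep the exports. Regard each amount $x_{s,i}$ with $s\in I$ as a demand that may be served by any order of $S\cap[s,r_i]$. Serving it there does not increase its holding cost. A union of such windows is a disjoint union of maximal intervals, so it suffices to check Hall's condition on intervals. The demands with windows inside $(a,b]$ total $\sum_{a<r_i\le b}(d_i-u_i(a))$. The condition is therefore $\phi_{a,a,b}\ge0$.
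\end{proof}

\subsection{Proof of Lemma~\ref{lem:exchange}}
\begin{proof}
Form a network on the items, the periods of $I$, and a root. An amount $x_{s,i}$ with $s\in I$ flows from $i$ to $s$. Each export flows on its own arc from the item to the root, and $z_s$ flows from the root to $s$. Solutions with order set $S$ are exactly the non-negative flows in which item $i$ sends $d_i$ and period $s$ receives $C_s\mathbf 1[s\in S]$.

Subtract the flow of $(S,x)$ from that of $(S',x')$, and reverse the arcs with a negative difference. Decompose the result into cycles and simple paths from sources to sinks. Apart from the root, the sources are the periods $s\in S\setminus S'$ and the sinks are the periods $s\in S'\setminus S$, each with imbalance $C_s$.

Adding only the paths to the first flow gives a solution $(S',\tilde x)$. Adding only the cycles gives a solution $(S,\tilde x')$. Clearly $\tilde x+\tilde x'=x+x'$. The changes in (a) are the path flow entering the root. A path enters the root at most once, and if it does, it starts in $S\setminus S'$. This proves (a). Part (b) follows in the same way from the paths that leave the root.
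\end{proof}

\subsection{Proof of Lemma~\ref{lem:replace}}
\begin{proof}
Let $Y=(O\cap J)\setminus X$. Apply Lemma~\ref{lem:exchange} on $J$ to $(O\cap J,x|_J)$ and an optimal solution for $X$. Since $h(\tilde x')\ge H_J(O)$, we get
\[
h(\tilde x)\le h(x|_J)+H_J(X)-H_J(O).
\]
Replace $x|_J$ by $\tilde x$. This can overload periods of $I$ in two ways.

First, exports of $J$ may have increased, by at most $C(Y)$ in total. If $p'\notin I$, they are exports of $I$ and need no repair. Otherwise move the increases to period $p'$.

Second, items with deadlines after $q'$ may have used capacity in $J$ that is no longer available. The shortfall is at most the total decrease of unused capacity in the solution on $J$, hence at most $C(Y)$. Move it to period $q'+1$, which lies in $I$ whenever such items exist.

Both repairs move units to periods that are no earlier and still meet their deadlines, so they add no holding cost. The receiving periods were empty and have enough capacity.

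Unused capacities in $I$ decrease only inside $J$, by at most $C(Y)$ in total. This bounds the loss of a suffix form. A boundary form loses at most $C(Y)$ in open capacity and at most $C(X\setminus O)$ in exports.
\end{proof}

\end{document}
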